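\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.25in,9in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,{\rm d}x}

\begin{document}

\begin{frontmatter}
\title{A logarithmic cut-off for elastic bodies constrained on many small regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braides, Noselli and Vincini computed the $\Gamma$-limit of a quasiconvex energy when the displacement must belong to closed sets $F_x$ on a periodic array of perforations of critical size. In the limit the constraints are replaced by the integral of a capacitary density $\varphi(x,u)$. We give a short, self-contained proof of their theorem. Both bounds come from one explicit cut-off function, whose gradient is small in $L^d$ and hence negligible by the Sobolev inequality. No joining lemma, truncation of the sequences or approximate capacities are needed. Two of the original hypotheses turn out to be superfluous: the rate of convergence to the recession function, and the condition on the sets $F_x$ at infinity.
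\end{abstract}
\end{frontmatter}

\section{Introduction}

This note returns to the main theorem of a paper by Braides, Noselli and Vincini \cite[Theorem~2.1]{BNV}. That theorem describes a hyperelastic body whose displacement is forced into prescribed closed sets on a fine periodic array of small regions, called \emph{perforations}.

To have a picture in mind, think of a rubber sheet held by many tiny stitches, some of them free to slide along a guide. From a distance the sheet looks smoothly deformed and seems to ignore the stitches, but a sharp spike forms at each of them. For a critical size of the stitches, the spikes and the smooth deformation store comparable energies, and the spikes leave an additional integral in the limit. For Dirichlet conditions this effect goes back to Marchenko and Khruslov \cite{MK} and to Cioranescu and Murat \cite{CM}; see \cite[Section~4.1]{Game} for a recent account.

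The main task in a proof is to separate the two energies. For non-convex vector problems the standard tool is the \emph{joining lemma} of Ansini and Braides \cite{AB}. It selects a good annulus among $N$ candidates around each perforation and makes the function constant on a sphere inside it, at a cost of order $1/N$. Versions of this lemma are still the basis of recent work on the subject \cite{AGL,BF,Foc}. In \cite{BNV} it is preceded by a truncation compatible with the constraints. It is followed by an analysis of $\e$-dependent capacitary problems on large balls, whose values are shown to converge first pointwise and then locally uniformly.

We keep the idea in \cite{AB} of comparing a function with a `filled' function and a family of capacitary test functions, but we do not try to separate their supports. On a periodicity cell, where $u$ has mean value $a$, we write
\[
u=\big(u-\chi(u-a)\big)+\chi(u-a),
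\]
with $\chi$ a logarithmic cut-off around the perforation. The terms containing $\nabla\chi$ are negligible for every $u$ of bounded energy, because $\nabla\chi$ is small in $L^d$. The overlap of the two parts costs nothing. Indeed, on a set of small measure the energy density can be replaced by its non-negative $p$-homogeneous recession function, and $(1-\chi)^p+\chi^p\le1$. After adding $a$, the second part is a test function for the very problem that defines the limit density, so no intermediate problems appear. The same cut-off produces the recovery sequence. In this way we dispense with all four lemmas in the appendix of \cite{BNV}.

The ingredients are classical. The cut-off is the usual one showing that points have zero $d$-capacity. Pairing its gradient with the Sobolev inequality is a familiar device in concentration-compactness arguments \cite{Lions}. The splitting is modelled on the IMS localization formula for Schr\"odinger operators \cite[Section~3.1]{CFKS}. The scale invariance of the Sobolev--Poincar\'e inequality on a cell is also exploited in the unfolding method for small holes \cite{CDGO}. Our contribution is to combine these tools into a replacement for the joining argument, which we have not seen done elsewhere.

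Section~\ref{sec:main} contains the assumptions, the theorem and its proof, with two elementary lemmas deferred to the Appendix. Section~\ref{sec:ex}, which is not needed for the proof, explains by an example the role of the boundary of the body. Section~\ref{sec:end} collects some final comments.

\section{Mathematical setting and main result}\label{sec:main}

Let $d$ and $m$ be the dimensions of the reference and target spaces, let $1<p<d$, and set $p^*=dp/(d-p)$. The reference configuration is a bounded open set $\Omega\subset\R^d$. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and for the Lebesgue measure of sets. Limits as $\e\to0$ are taken along an arbitrary sequence. The letter $C$ denotes constants independent of $\e$ and of the perforation considered.

\medskip\noindent
{\bf The energy density.} The function $\sigma\colon\R^{m\times d}\to\R$ is quasiconvex, satisfies
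\begin{equation}\label{growth}
c_1|\xi|^p-\frac1{c_1}\le\sigma(\xi)\le c_2(1+|\xi|^p)
\end{equation}
with $c_1,c_2>0$, and has a recession function
\[
\sigma_0(\xi)=\lim_{t\to+\infty}t^{-p}\sigma(t\xi)\qquad\text{for all }\xi\in\R^{m\times d}.
\]
In contrast to \cite{BNV}, no rate is required in this limit. Clearly
\begin{equation}\label{hom}
c_1|\xi|^p\le\sigma_0(\xi)\le c_2|\xi|^p,\qquad \sigma_0(t\xi)=t^p\sigma_0(\xi)\quad\text{for }t\ge0.
\end{equation}
We use two textbook properties of quasiconvex functions satisfying \eqref{growth}. The functional $u\mapsto\int_\Omega\sigma(\nabla u)\dx$ is sequentially weakly lower semicontinuous in $W^{1,p}(\Omega;\R^m)$ \cite{AF}, and
\begin{equation}\label{lip}
|\sigma(\xi)-\sigma(\xi')|\le C(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'|
\end{equation}
for all $\xi,\xi'$ \cite[Proposition~2.32]{Dac}.

\medskip\noindent
{\bf Perforations.} The reference shape is a compact set $K\subset B(0,R)$. We fix $\zeta\in C_c^\infty(B(0,R))$ with $0\le\zeta\le1$ and $\zeta=1$ near $K$. For $i\in\Z^d$ we set
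\[
\delta=\e^{d/(d-p)},\qquad x_i=\e i,\qquad K_i=x_i+\delta K,\qquad Q_i=x_i+(-\tfrac\e2,\tfrac\e2)^d .
\]
Note that $\delta/\e\to0$ and $\delta^{d-p}=\e^d$. The perforations in the body are indexed by
\[
Z_\e=\{i\in\Z^d: x_i\in\overline\Omega,\ K_i\subset\Omega\},
\]
where the first condition only ensures that the set $F_{x_i}$ below is defined. For small $\e$, the set $Z_\e$ is the disjoint union of the \emph{inner} indices $I_\e=\{i:Q_i\subset\Omega\}$ and of a set $J_\e$ of indices whose cells meet $\partial\Omega$.

\medskip\noindent
{\bf Constraints.} For every $x\in\overline\Omega$ we are given a non-empty closed set $F_x\subset\R^m$. We assume that for $x,y\in\overline\Omega$ there are maps $\Phi_{x,y}\colon\R^m\to\R^m$ such that
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_{x,y}(F_x)\subset F_y,\qquad {\rm Lip}(\Phi_{x,y}-{\rm id})\le C|x-y|,\\
|\Phi_{x,y}(a)-a|\le C_L|x-y|\quad\text{for all $L>0$ and }|a|\le L .
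\end{gathered}
\end{equation}
This is contained in Condition~3 on the constraints in \cite{BNV}. Of their Condition~2 we retain only that the sets are non-empty. Fixing $x_0\in\overline\Omega$ and $s_0\in F_{x_0}$, we obtain a bounded selection $s(x)=\Phi_{x_0,x}(s_0)\in F_x$.

The condition `$v\in F$ on $K$' may be read almost everywhere, in the sense of traces if $K$ lies on a hypersurface, or quasi-everywhere for the quasicontinuous representative. The proof is the same in all cases, since it only uses the following facts. The condition depends only on $v$ near $K$, is compatible with translations and dilations of the variable, and holds for constants in $F$. It also implies $\Phi\circ v\in F'$ on $K$ if $\Phi$ is Lipschitz and $\Phi(F)\subset F'$.

\medskip\noindent
{\bf Functional setting.} For $u\in W^{1,p}(\Omega;\R^m)$ we define
\[
\F_\e(u)=\begin{cases}\displaystyle\int_\Omega\sigma(\nabla u)\dx&\text{if $u\in F_{x_i}$ on $K_i$ for all }i\in Z_\e,\\[2mm] +\infty&\text{otherwise,}\end{cases}
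\]
and
\[
\F(u)=\int_\Omega\sigma(\nabla u)\dx+\int_\Omega\varphi(x,u(x))\dx,
\]
where
\begin{equation}\label{phi}
\varphi(x,a)=\inf\Big\{\int_{\R^d}\sigma_0(\nabla v)\,{\rm d}z:\ v-a\in W^{1,p}(\R^d;\R^m),\ v\in F_x\text{ on }K\Big\}.
\end{equation}
Both functionals are extended by $+\infty$ to the rest of $L^p(\Omega;\R^m)$. By Lemma~\ref{lm:phi}, the function $\varphi$ is continuous and $0\le\varphi(x,a)\le C(1+|a|^p)$. We refer to \cite{GCB} for the basic properties of $\Gamma$-convergence, which we understand sequentially.

\begin{thm}[Limit of periodic bulk perforations]\label{main}
Under the assumptions above, let $|\partial\Omega|=0$. Then $\F_\e$ $\Gamma$-converges to $\F$ as $\e\to0$, both in the strong topology of $L^p(\Omega;\R^m)$ and in the weak topology of $W^{1,p}(\Omega;\R^m)$. If the constraints are imposed only for $i\in I_\e$, the same holds with no assumption on $\partial\Omega$.
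\end{thm}

In \cite{BNV} the boundedness of $\Omega$ and $K$ is implicit, and the perforations next to $\partial\Omega$ are not discussed in the proof. The condition $|\partial\Omega|=0$, which holds for every Lipschitz set, serves only to handle those perforations. Section~\ref{sec:ex} shows that it cannot simply be omitted.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The cut-off.} Let $\rho=\sqrt{\e\delta}$, and let $\e$ be so small that $R\delta<\rho<\e/2$. Set
\[
B_i=B(x_i,\rho),\qquad E_\e=\Omega\cap\bigcup_{i\in\Z^d}B_i,\qquad\text{so that}\qquad |E_\e|\le C(\rho/\e)^d\to0 .
\]
Let $\chi_i=1$ on $B(x_i,R\delta)$, let $\chi_i=0$ outside $B_i$, and in between let
\[
\chi_i(x)=\frac1\Lambda\log\frac{\rho}{|x-x_i|},\qquad \Lambda=\log\frac{\rho}{R\delta}.
\]
We write $\chi=\sum_{i\in I_\e}\chi_i$. Since $\Lambda\to+\infty$ and $d\ge2$, integration in polar coordinates gives
\[
\omega_\e:=\|\nabla\chi_i\|_{L^d}=C\Lambda^{(1-d)/d}\to0 .
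\]
As $\frac1p=\frac1{p^*}+\frac1d$, the H\"older and Sobolev inequalities yield
\begin{equation}\label{key}
\int_{B_i}|f-a|^p|\nabla\chi_i|^p\dx\le\omega_\e^p\,\|f-a\|^p_{L^{p^*}(U)}\le C\omega_\e^p\int_U|\nabla f|^p\dx
\end{equation}
in each of the following two cases:
\begin{itemize}
\item $U=Q_i$, $f\in W^{1,p}(Q_i;\R^m)$, and $a$ is the mean of $f$ on $Q_i$;
\item $U=\R^d$ and $f-a\in W^{1,p}(\R^d;\R^m)$.
\end{itemize}
The constant in the first case does not depend on $\e$, because the Sobolev--Poincar\'e inequality with exponent $p^*$ is invariant under dilations.

\medskip
\emph{The capacitary sums.} Since $\delta^{d-p}=\e^d$, a change of variables in \eqref{phi} gives
\begin{equation}\label{scaled}
\e^d\varphi(x_i,a)=\inf\Big\{\int_{\R^d}\sigma_0(\nabla v)\dx:\ v-a\in W^{1,p}(\R^d;\R^m),\ v\in F_{x_i}\text{ on }K_i\Big\}.
\end{equation}
For $f\in W^{1,p}(\Omega;\R^m)$ with means $a_i$ on the cells $Q_i$, let
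\[
S_\e(f)=\sum_{i\in I_\e}\e^d\varphi(x_i,a_i).
\]
By the Poincar\'e inequality,
\begin{equation}\label{poinc}
\sum_{i\in I_\e}\int_{Q_i}|f-a_i|^p\dx\le C\e^p\int_\Omega|\nabla f|^p\dx .
\end{equation}
Suppose that $f_\e\rightharpoonup u$ in $W^{1,p}$. By \eqref{poinc} and Rellich's theorem, the step functions formed with the means of $f_\e$ on the inner cells tend to $u$ in $L^p_{\rm loc}(\Omega;\R^m)$. Hence every subsequence has a further subsequence along which they converge almost everywhere. Since $\varphi$ is continuous and non-negative, Fatou's lemma gives the first of the relations
\begin{equation}\label{sums}
\liminf_{\e\to0}S_\e(f_\e)\ge\int_\Omega\varphi(x,u)\dx,\qquad \lim_{\e\to0}S_\e(u)=\int_\Omega\varphi(x,u)\dx\quad\text{if $u$ is bounded}.
\end{equation}
The second follows by taking $f_\e=u$ and using dominated convergence.

\medskip
\emph{Lower bound.} Let $u_\e\to u$ in either topology. Passing to a subsequence, we may suppose that $\F_\e(u_\e)$ has a finite limit. By \eqref{growth}, $u_\e$ is then bounded in $W^{1,p}$ and converges weakly to $u$ in that space. Let $a_i$ be the mean of $u_\e$ on $Q_i$, and set
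\[
z_i=\chi_i(u_\e-a_i),\qquad z_\e=\sum_{i\in I_\e}z_i,\qquad w_\e=u_\e-z_\e,
\]
with $z_i$ extended by zero to $\R^d$. Then
\[
\nabla z_\e=\chi\nabla u_\e+H_\e,\qquad \nabla w_\e=(1-\chi)\nabla u_\e-H_\e,\qquad H_\e=\sum_{i\in I_\e}(u_\e-a_i)\otimes\nabla\chi_i .
\]
Summing \eqref{key} over the inner cells gives $\|H_\e\|_{L^p}\le C\omega_\e\to0$, while \eqref{poinc} gives $\|z_\e\|_{L^p}\le C\e$. In particular $w_\e\rightharpoonup u$ in $W^{1,p}$.

By Lemma~\ref{lm:small}, in integrals over $E_\e$ we may drop $H_\e$ and exchange $\sigma$ with $\sigma_0$, at the cost of an error $o(1)$. Together with \eqref{hom}, this gives
\begin{align*}
\int_{E_\e}\sigma(\nabla w_\e)\dx+\int_{E_\e}\sigma_0(\nabla z_\e)\dx
&=\int_{E_\e}\big((1-\chi)^p+\chi^p\big)\,\sigma_0(\nabla u_\e)\dx+o(1)\\
&\le\int_{E_\e}\sigma_0(\nabla u_\e)\dx+o(1)=\int_{E_\e}\sigma(\nabla u_\e)\dx+o(1).
\end{align*}
The function $a_i+z_i$ coincides with $u_\e$ near $K_i$, so it is admissible in \eqref{scaled} with $a=a_i$. Therefore $\int_{E_\e}\sigma_0(\nabla z_\e)\dx\ge S_\e(u_\e)$. Since $w_\e=u_\e$ outside $E_\e$, we obtain
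\begin{equation}\label{split}
\F_\e(u_\e)\ge\int_\Omega\sigma(\nabla w_\e)\dx+S_\e(u_\e)-o(1).
\end{equation}
Weak lower semicontinuity and \eqref{sums} now show that $\liminf_{\e\to0}\F_\e(u_\e)\ge\F(u)$.

\medskip
\emph{Upper bound.} Let first $u\in W^{1,p}(\Omega;\R^m)$ be bounded, with means $a_i$ on the inner cells. For $i\in I_\e$ choose $v_i$ admissible in \eqref{scaled}, with $a=a_i$, such that
\[
\int_{\R^d}\sigma_0(\nabla v_i)\dx\le\e^d\big(\varphi(x_i,a_i)+\e\big).
\]
By \eqref{hom} and \eqref{sums},
\begin{equation}\label{vi}
c_1\sum_{i\in I_\e}\int_{\R^d}|\nabla v_i|^p\dx\le\sum_{i\in I_\e}\int_{\R^d}\sigma_0(\nabla v_i)\dx\le S_\e(u)+\e|\Omega|\le C .
\end{equation}
With $\zeta_i(x)=\zeta((x-x_i)/\delta)$, define on $\Omega$
\[
u_\e=u+\sum_{i\in I_\e}\chi_i\,(v_i-u)+\sum_{i\in J_\e}\zeta_i\,(s(x_i)-u).
\]
Each summand vanishes outside its ball $B_i$, and these balls are disjoint. Near $K_i$ the function $u_\e$ equals $v_i$ if $i\in I_\e$, and $s(x_i)$ if $i\in J_\e$. Hence it satisfies all the constraints. The H\"older and Sobolev inequalities give $\|v_i-a_i\|_{L^p(B_i)}\le C\rho\|\nabla v_i\|_{L^p(\R^d)}$. Since $u$ and $s$ are bounded, \eqref{vi} then yields
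\[
\|u_\e-u\|_{L^p}\le C\rho+C|E_\e|^{1/p}\to0 .
\]

On $E_\e$ we write $\nabla u_\e=G_\e+H_\e$. Here $G_\e=\sum_{i\in I_\e}\chi_i\nabla v_i$ is bounded in $L^p$ by \eqref{vi}, and now
\[
H_\e=\Big(1-\chi-\sum_{i\in J_\e}\zeta_i\Big)\nabla u+\sum_{i\in I_\e}(v_i-u)\otimes\nabla\chi_i+\sum_{i\in J_\e}(s(x_i)-u)\otimes\nabla\zeta_i .
\]
All three terms tend to $0$ in $L^p(E_\e)$. The norm of the first is at most $\|\nabla u\|_{L^p(E_\e)}$, and $|E_\e|\to0$. The norm of the second is at most $C\omega_\e$, as we see by writing $v_i-u=(v_i-a_i)-(u-a_i)$ and using both cases of \eqref{key} together with \eqref{vi}. The $p$-th power of the norm of the third is at most
\[
C\delta^{d-p}\,\#J_\e=C\e^d\,\#J_\e\le C\big|\{x:{\rm dist}(x,\partial\Omega)\le\sqrt d\,\e\}\big|\to C|\partial\Omega|=0 .
\]
This is the only use of the assumption on $\partial\Omega$. If the constraints are imposed only for $i\in I_\e$, the sums over $J_\e$ are omitted.

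Lemma~\ref{lm:small}, \eqref{hom} and \eqref{vi} give
\[
\int_{E_\e}\sigma(\nabla u_\e)\dx=\sum_{i\in I_\e}\int_{B_i}\chi_i^p\,\sigma_0(\nabla v_i)\dx+o(1)\le S_\e(u)+o(1).
\]
Since $u_\e=u$ outside $E_\e$ and $|E_\e|\to0$, we conclude from \eqref{sums} that $\limsup_{\e\to0}\F_\e(u_\e)\le\F(u)$.

Finally, bounded functions are strongly dense in $W^{1,p}(\Omega;\R^m)$, and $\F$ is strongly continuous there by the continuity and $p$-growth of $\sigma$ and $\varphi$. The $\Gamma$-upper limit in $L^p$ is lower semicontinuous, so the upper bound extends to every $u\in W^{1,p}(\Omega;\R^m)$. By \eqref{growth}, a recovery sequence in $L^p$ also converges weakly in $W^{1,p}$.
\end{proof}

\section{An example}\label{sec:ex}

We show that, if all the perforations contained in $\Omega$ are active, the conclusion of Theorem~\ref{main} may fail for a general bounded open set. Take $d=3$, $p=2$, $m=1$, $\sigma(\xi)=|\xi|^2$, $F_x=\{0\}$, and let $K$ be the closed unit ball. Then $\varphi(x,a)=4\pi a^2$. The body will be a thin tree that reaches all dyadic points of the unit cube. In this section $C$ and $C_0$ are absolute constants.

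Let $\e_h=2^{-h}$, $t_h=\e_h^{3/2}$ and $L_h=\e_h\Z^3\cap[0,1)^3$. For $x\in L_h$, let $x'\in L_{h-1}$ be obtained by rounding the coordinates down, and let $T_{h,x}$ be the convex hull of $B(x,t_h)\cup B(x',t_{h-1})$. For fixed $h$ these open sets have bounded overlap, diameter at most $C\e_h$ and measure at most $C\e_h^4$. Given $k\ge2$, set
\[
\Omega=\bigcup_{h>k}\ \bigcup_{x\in L_h}T_{h,x},\qquad\text{so that}\qquad|\Omega|\le C2^{-k}.
\]
For $v\in W^{1,2}(\Omega)$ and $h\ge k$, let $v_{h,x}$ be the mean of $v$ on $B(x,t_h)$, and let $M_h(v)=\e_h^3\sum_{x\in L_h}v_{h,x}$.

On a convex set, the $L^2$ Poincar\'e inequality holds with constant at most the diameter \cite{Beb}. Hence, for $h>k$,
\[
|v_{h,x}-v_{h-1,x'}|^2\le C\e_h^2t_h^{-3}\int_{T_{h,x}}|\nabla v|^2\,{\rm d}y .
\]
Each point of $L_{h-1}$ equals $x'$ for exactly eight points $x\in L_h$. Averaging over $x$ therefore gives
\[
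|M_h(v)-M_{h-1}(v)|\le C\e_h^{1/4}\|\nabla v\|_{L^2(\Omega)},
\]
and the factors $\e_h^{1/4}$ are summable.

If $h>k$ and $\F_{\e_h}(v)<+\infty$, then $v=0$ on $B(x,\e_h^3)$ for all $x\in L_h$. The Sobolev--Poincar\'e inequality gives
\[
\e_h^3|v_{h,x}|^2\le C\|v-v_{h,x}\|^2_{L^6(B(x,t_h))}\le C\int_{B(x,t_h)}|\nabla v|^2\,{\rm d}y,
\]
whence $|M_h(v)|\le C\|\nabla v\|_{L^2(\Omega)}$. Combining the two estimates, we get $M_k(v)^2\le C_0\F_{\e_h}(v)$ for all $h>k$. If $v_h\to1$ in either topology, then $M_k(v_h)\to1$, so that $\liminf_h\F_{\e_h}(v_h)\ge1/C_0$. On the other hand, $\F(1)=4\pi|\Omega|<1/C_0$ for large $k$. Thus the constant $1$ has no recovery sequence.

\section{Conclusions and perspectives}\label{sec:end}

The proof rests on estimate \eqref{key} and on the inequality $(1-\chi)^p+\chi^p\le1$. Since $\chi_i=1$ near each inner perforation, the splitting leaves the constraint untouched, and the geometry of the sets $F_x$ plays no role in it.

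Condition \eqref{Phi} is used only to obtain a bounded selection and to prove Lemma~\ref{lm:phi}. In particular, inequality \eqref{split} holds with no relation between the constraints at different sites. It may therefore be a convenient starting point for the oscillating or random constraints proposed at the end of \cite{BNV}.

We have not treated the variants in \cite{BNV} for locally periodic, lower-dimensional and boundary arrays. The critical case $p=d$ lies outside the method, since \eqref{key} depends on the Sobolev embedding with $p<d$.

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: technical results}

The first lemma says that, on sets of vanishing measure, the energy sees only the recession function and ignores small perturbations.

\begin{lm}\label{lm:small}
Let $E_\e$ be measurable sets with $|E_\e|\to0$. Let $G_\e$ and $H_\e$ be matrix fields with $\|G_\e\|_{L^p(E_\e)}\le C$ and $\|H_\e\|_{L^p(E_\e)}\to0$. Then
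\[
\int_{E_\e}\sigma(G_\e+H_\e)\dx=\int_{E_\e}\sigma_0(G_\e+H_\e)\dx+o(1)=\int_{E_\e}\sigma_0(G_\e)\dx+o(1).
\]
\end{lm}

\begin{proof}
By \eqref{lip}, the functions $\sigma_t(\xi)=t^{-p}\sigma(t\xi)$ satisfy
\[
|\sigma_t(\xi)-\sigma_t(\xi')|\le C(t^{-1}+|\xi|+|\xi'|)^{p-1}|\xi-\xi'| .
\]
For $t\ge1$ they are equi-Lipschitz on the unit sphere, so they converge to $\sigma_0$ uniformly there. For $\xi\ne0$ and $\nu=\xi/|\xi|$ we have $\sigma(\xi)-\sigma_0(\xi)=|\xi|^p(\sigma_{|\xi|}(\nu)-\sigma_0(\nu))$. Since $\sigma$ and $\sigma_0$ are locally bounded, for every $\eta>0$ there is $C_\eta$ such that
\[
|\sigma(\xi)-\sigma_0(\xi)|\le\eta|\xi|^p+C_\eta\qquad\text{for all }\xi .
\]
The first two integrals in the statement thus differ by at most $C\eta+C_\eta|E_\e|$. Letting $\e\to0$ and then $\eta\to0$ proves the first equality.

Letting $t\to+\infty$ in the estimate for $\sigma_t$ and using H\"older's inequality, we get, for $L^p$ fields $G,H$ on any measurable set,
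\begin{equation}\label{cont}
\int|\sigma_0(G+H)-\sigma_0(G)|\dx\le C\big(\|G\|_{L^p}+\|H\|_{L^p}\big)^{p-1}\|H\|_{L^p}.
\end{equation}
This proves the second equality.
\end{proof}

The second lemma gives the properties of the limit density used above.

\begin{lm}\label{lm:phi}
The function $\varphi$ is continuous on $\overline\Omega\times\R^m$, and $0\le\varphi(x,a)\le C(1+|a|^p)$.
\end{lm}

\begin{proof}
The bounds follow from \eqref{hom}, testing \eqref{phi} with $a+\zeta\,(s(x)-a)$.

Let $x,y\in\overline\Omega$ and $|a|,|b|\le L$, with $\tau=|x-y|+|a-b|\le1$, and write $\Phi=\Phi_{x,y}$. Let $v$ be admissible for $\varphi(x,a)$ with energy at most $\varphi(x,a)+1$, so that $\|\nabla v\|_{L^p}\le C_L$ by \eqref{hom}. The function
\[
\tilde v=\Phi\circ v+(1-\zeta)\,(b-\Phi(a))
\]
equals $\Phi\circ v$ near $K$, and $\tilde v-b=\Phi\circ v-\Phi(a)-\zeta\,(b-\Phi(a))$ belongs to $W^{1,p}(\R^d;\R^m)$. It is therefore admissible for $\varphi(y,b)$. By \eqref{Phi},
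\[
\|\nabla\tilde v-\nabla v\|_{L^p}\le C|x-y|\,\|\nabla v\|_{L^p}+|b-\Phi(a)|\,\|\nabla\zeta\|_{L^p}\le C_L\tau .
\]
Using \eqref{cont} and taking the infimum over $v$, we obtain $\varphi(y,b)\le\varphi(x,a)+C_L\tau$. Exchanging $(x,a)$ and $(y,b)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNV} A.~Braides, G.~Noselli, S.~Vincini, Elastic bodies with kinematic constraints on many small regions, J. Mech. Phys. Solids 196 (2025) 105972. Numbering refers to arXiv:2407.21541.

\bibitem{MK} V.~A. Marchenko, E.~Ya. Khruslov, Boundary Value Problems in Domains with a Fine-Grained Boundary (in Russian), Naukova Dumka, Kiev, 1974.

\bibitem{CM} D.~Cioranescu, F.~Murat, Un terme \'etrange venu d'ailleurs, in: Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar, Vol.~II, Res. Notes in Math. 60, Pitman, Boston, 1982, pp. 98--138.

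\bibitem{Game} A.~Braides, A Game of Scales, lecture notes, arXiv:2611.01142 (2026).

\bibitem{AB} N.~Ansini, A.~Braides, Asymptotic analysis of periodically-perforated nonlinear media, J. Math. Pures Appl. 81 (2002) 439--451.

\bibitem{AGL} R.~Alicandro, M.~S. Gelli, C.~Leone, Variational analysis of nonlocal Dirichlet problems in periodically perforated domains, arXiv:2406.16040 (2024).

\bibitem{BF} G.~C. Brusca, G.~Fusco, Emergence of a convex strange term via homogenization of non-local energies at the critical exponent, arXiv:2609.11371 (2026).

\bibitem{Foc} M.~Focardi, The Bourgain, Brezis, Mironescu localization for deterministic obstacle problems, arXiv:2610.25515 (2026).

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part~1, Rev. Mat. Iberoam. 1 (1985) 145--201.

\bibitem{CFKS} H.~L. Cycon, R.~G. Froese, W.~Kirsch, B.~Simon, Schr\"odinger Operators, Springer, Berlin, 1987.

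\bibitem{CDGO} D.~Cioranescu, A.~Damlamian, G.~Griso, D.~Onofrei, The periodic unfolding method for perforated domains and Neumann sieve models, J. Math. Pures Appl. 89 (2008) 248--277.

\bibitem{AF} E.~Acerbi, N.~Fusco, Semicontinuity problems in the calculus of variations, Arch. Rational Mech. Anal. 86 (1984) 125--145.

\bibitem{Dac} B.~Dacorogna, Direct Methods in the Calculus of Variations, 2nd ed., Springer, New York, 2008.

\bibitem{GCB} A.~Braides, $\Gamma$-convergence for Beginners, Oxford University Press, Oxford, 2002.

\bibitem{Beb} M.~Bebendorf, A note on the Poincar\'e inequality for convex domains, Z. Anal. Anwend. 22 (2003) 751--756.

\end{thebibliography}

\end{document}
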